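\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\drm}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Logvinenko--Sereda theorem on Carnot groups]{Layerwise Bernstein inequalities and the Logvinenko--Sereda theorem on Carnot groups}
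\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Logvinenko--Sereda theorem for the sub-Laplacian on every metabelian Carnot group, whatever its step, and on every Carnot group of step at most four: the $L^2$-norm over a measurable set controls the full norm on a spectral subspace if and only if the set is thick.
In step two we obtain a constant of the optimal order $e^{CE}$ in the energy $E$.
From step four on, functions of bounded energy need not be analytic, and the classical strategy breaks down.
We replace it by Bernstein inequalities which hold in one layer of the group once the layers above it have been localized in frequency.

As applications, we characterize the sets from which the hypoelliptic heat equation is rapidly stabilizable on these groups and, in step two, the sets from which its fractional versions of order greater than one are null-controllable.
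\end{abstract}

\maketitle

\section{Introduction}

The \emph{sub-Laplacian}
\[
L=-(X_1^2+\dots+X_n^2)
\]
on a Carnot group $G$ is the basic model of a hypoelliptic operator.
The left-invariant vector fields $X_i$ need not span the tangent space, but their iterated commutators do, and the number of layers this takes is the \emph{step} of $G$.
Step one is Euclidean space.
The simplest group of step two is the Heisenberg group, where a Fourier transform in the centre turns $L$ into the family of Landau operators of all field strengths.

We ask which measurable sets $S\subset G$ admit a \emph{spectral inequality}
\begin{equation}\label{eq:spectral}
\|f\|_{L^2(G)}^2\le C\,\|f\|_{L^2(S)}^2
\quad\text{for all } f\in\ran\mathbf 1_{[0,E]}(L).
\end{equation}
On $\RR^n$, the answer is the theorem of Paneah, Kacnelson, Logvinenko and Sereda \cite{Paneah,Kacnelson,LS}: $S$ has to be \emph{thick}.
The sharp form of the constant is due to Kovrijkine \cite{Kovrijkine}.
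We are not aware of such a characterization on any non-abelian Carnot group.
We establish it when $G$ is metabelian, that is, when its commutator subgroup is abelian, and when $G$ has step at most four.
For the remaining groups the question stays open.

Measurable sets are by now accessible for large classes of elliptic operators, see for instance \cite{BM}.
The hypoelliptic results known to us are of three kinds.
The sampling theorems of Pesenson \cite{Pesenson} and of F\"uhr and Gr\"ochenig \cite{FG} hold on all Carnot groups, but require the gaps of the sampling set to be small compared with $E^{-1/2}$.
Laurent and L\'eautaud \cite{LL} bound eigenfunctions of analytic sums of squares on compact manifolds from below, in any step and with the sharp rate, but on open sets.
Finally, thick sets have been treated for particular operators, such as Baouendi--Grushin operators \cite{AS}.
Closest to the present work is the spectral inequality for the Landau operator by Pfeiffer and T\"aufer \cite{PT}, which \"Ozcan and T\"aufer \cite{OT} extended to higher dimensions.
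On the Heisenberg group, \cite{PT} yields \eqref{eq:spectral} for thick sets which are invariant under the centre.

Our starting point is the key idea of \cite{PT}.
Derivatives which do not commute can still satisfy Bernstein inequalities of all orders, because their commutator relations allow one to compute the energy of a derivative.
This gives the analyticity on which Kovrijkine's argument runs.
In step two, the idea carries over with the centre in the role of the magnetic field, and it produces the optimal constant.
In higher step there is a real obstruction.
It is classical that sums of squares can have non-analytic local solutions \cite{BG}; we show that in step four even bounded eigenfunctions on the whole group can be non-analytic (Proposition~\ref{prop:nonanalytic}).

Our main technical contribution is a way around this.
If the zero set of a function is invariant under the upper layers of $G$, then we may localize the function in frequency along these layers without losing its zeros.
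For a well-chosen localization, Bernstein inequalities of analytic type reappear in the next layer (Theorem~\ref{thm:layerwise}).
The zero set thereby acquires one more layer of invariance, and we can descend through the group.

Section~\ref{sec:results} states the results.
Section~\ref{sec:Bernstein} contains the Bernstein inequalities and the example in step four, and Section~\ref{sec:proofs} derives the spectral inequalities from them.
Applications to control theory and to nodal sets follow in Section~\ref{sec:applications}.

\section{Definitions and main results}\label{sec:results}

A Carnot group of step $s$ is a connected, simply connected Lie group $G$ with Lie algebra
\[
\fg=\fg_1\oplus\dots\oplus\fg_s,\qquad [\fg_1,\fg_j]=\fg_{j+1},\qquad \fg_{s+1}=\{0\}.
\]
We put $\fg^j=\fg_j\oplus\dots\oplus\fg_s$ and $G^j=\exp\fg^j$.
We fix a basis $X_1,\dots,X_n$ of $\fg_1$ and a scalar product on $\fg$ for which this basis is orthonormal and the layers $\fg_j$ are orthogonal.
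Elements of $\fg$ act as left-invariant vector fields.
Haar measure is Lebesgue measure in exponential coordinates and is denoted by $|\cdot|$.
We write $d$ for the Carnot--Carath\'eodory distance, $B(g,r)$ for its open balls, and $d(g)=d(e,g)$.
Norms without a subscript are those of $L^2(G)$, and
\[
\PW_E:=\ran\mathbf 1_{[0,E]}(L).
\]

\begin{definition}
Let $\ell>0$ and $\rho\in(0,1]$.
We call a measurable set $S\subset G$ \emph{$(\ell,\rho)$-thick} if $|S\cap B(g,\ell)|\ge\rho\,|B(g,\ell)|$ for all $g\in G$, and \emph{thick} if this holds for some $\ell$ and $\rho$.
We call $G$ \emph{admissible} if $[\fg^2,\fg^2]=\{0\}$ or $s\le4$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be admissible and $E>0$.
A measurable set $S\subset G$ satisfies \eqref{eq:spectral} for some $C$ if and only if it is thick.
If $S$ is $(\ell,\rho)$-thick, then $C$ can be chosen to depend only on $G$, $L$, $\rho$ and $\ell\sqrt E$.
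\end{theorem}

\begin{theorem}\label{thm:step2}
Let $G$ have step two.
There are $C_1,C_2>0$ such that for every $(\ell,\rho)$-thick set $S$ and every $E>0$,
\[
\|f\|^2\le\Bigl(\frac{C_1}{\rho}\Bigr)^{C_2(1+\ell^2E)}\|f\|_{L^2(S)}^2
\quad\text{for all } f\in\PW_E.
\]
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item \textbf{Admissible groups exist in every step.}
Examples are the model filiform groups and the free metabelian Carnot groups.
\item \textbf{The exponent $\ell^2E$ is optimal}, already on the Heisenberg group, see Remark~\ref{rem:optimal}.
It replaces the Euclidean exponent $\ell\sqrt E$.
\item \textbf{Beyond step two, our constant is not explicit}, because the proof of Theorem~\ref{thm:main} uses compactness.
\item \textbf{Thickness is necessary on every Carnot group}, see Lemma~\ref{lem:necessary}.
\end{enumerate}

Theorem~\ref{thm:main} rests on a uniqueness theorem for bounded functions.
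For $\Lambda\ge1$, let $\cB_\Lambda$ be the space of all $u\in C^\infty(G)$ with
\[
\|u\|_\Lambda:=\sup_{k\ge0}\Lambda^{-k}\|L^ku\|_\infty<\infty .
\]
Every bounded eigenfunction of $L$ belongs to one of these spaces.

\begin{theorem}\label{thm:uniqueness}
Let $G$ be admissible.
If $u\in\cB_\Lambda$ vanishes on a set of positive measure, then $u=0$.
\end{theorem}

We use three standard facts, valid on every Carnot group.

\smallskip\noindent
(F1) \emph{Homogeneity} \cite{FS}.
The distance $d$ is left-invariant.
The dilations, which multiply $\fg_j$ by $r^j$, are automorphisms and scale $d$ by $r$ and $L$ by $r^2$.
Hence $|B(g,r)|=r^Q|B(e,1)|$ with $Q=\sum_j j\dim\fg_j$.
The $\fg_j$-component of $\log g$ has norm at most $Cd(g)^j$, and $\|\Ad g\|\le C(1+d(g))^{s-1}$.

\smallskip\noindent
(F2) \emph{Subellipticity.}
If $D$ is a left-invariant differential operator, homogeneous of degree $j$, then there are $C$ and $k_0$ such that for all smooth $u$, all $g$ and all $r>0$,
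\[
|Du(g)|\le Cr^{-j}\max_{0\le k\le k_0}r^{2k}\sup_{B(g,r)}|L^ku| .
\]
For $g=e$ and $r=1$, iterate H\"ormander's estimate \cite{Hormander} and use the Sobolev embedding.
The general case follows from (F1).

\smallskip\noindent
(F3) \emph{Hulanicki's theorem} \cite{Hulanicki}.
For $\chi\in C_c^\infty(\RR)$ there is a Schwartz function $K$ on $G$ with $\chi(L)f=f*K$.
Choosing $\chi=1$ on $[0,E]$, we get $Df=f*DK$ for all $f\in\PW_E$ and all left-invariant $D$.
In particular, such $D$ are bounded from $\PW_E$ to $L^2\cap L^\infty$.

\section{Bernstein inequalities on Carnot groups}\label{sec:Bernstein}

\subsection{Step two}

For a word $\alpha\in\{1,\dots,n\}^m$, write $X_\alpha=X_{\alpha_1}\cdots X_{\alpha_m}$ and $|\alpha|=m$.
Let $Z_{ij}=[X_i,X_j]$.
The following is the group version of the magnetic Bernstein inequalities of \cite{PT,OT}.

\begin{theorem}\label{thm:Bernstein2}
Let $G$ have step two.
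Then $Z_{ij}$ maps $\PW_E$ to itself, and for all $f\in\PW_E$ and all words $\alpha$ of length $m\ge1$,
\[
\|Z_{ij}f\|\le E\|f\|,\qquad \|X_\alpha f\|\le(2nmE)^{m/2}\|f\| .
\]
\end{theorem}

\begin{proof}
Since $Z_{ij}$ is central, its flow commutes with $L$.
So $Z_{ij}$ is a bounded skew-adjoint operator on $\PW_E$.
For $i\ne j$,
\[
|\langle Z_{ij}f,f\rangle|\le2\|X_if\|\,\|X_jf\|\le\langle Lf,f\rangle\le E\|f\|^2,
\]
which gives the first bound.

Let $b_m$ be the largest norm of $X_\alpha\colon\PW_E\to L^2(G)$ among words of length $m$, so that $b_0=1$.
From $[L,X_i]=2\sum_jX_jZ_{ij}$ we obtain
\[
LX_\alpha f=X_\alpha Lf+2\sum_{p=1}^m\sum_{j=1}^nX_{\alpha(p,j)}Z_{\alpha_pj}f,
\]
where $\alpha(p,j)$ is $\alpha$ with its $p$-th letter replaced by $j$.
The functions $Lf$ and $Z_{\alpha_pj}f$ lie in $\PW_E$ and have norm at most $E\|f\|$.
Hence
\[
\|X_iX_\alpha f\|^2\le\langle LX_\alpha f,X_\alpha f\rangle\le(1+2nm)E\,b_m^2\|f\|^2 .
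\]
Thus $b_{m+1}^2\le(1+2nm)E\,b_m^2$, and the second bound follows.
\end{proof}

\subsection{Loss of analyticity in step four}

The next example is built on a potential with narrow valleys, of the kind studied by Simon \cite{Simon}.
It is not needed for the proofs, but it explains why they cannot follow the classical route.

\begin{proposition}\label{prop:nonanalytic}
There is a metabelian Carnot group of step four on which $L$ has a bounded eigenfunction that is not real analytic.
\end{proposition}

\begin{proof}
The operators $\partial_1,\partial_2,\partial_3$ and $ix_1x_2x_3$ on $\RR^3$ generate a stratified Lie algebra.
Its higher layers are spanned by the $ix_jx_k$ with $j\ne k$, by the $ix_j$, and by $i$, so it is metabelian of step four.
The group has a unitary representation $\pi$ on $L^2(\RR^3)$ by translations and multiplications, in which $L$ acts as
\[
H=-\Delta+V,\qquad V=x_1^2x_2^2x_3^2 .
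\]
We have $-\partial_3^2+V\ge|x_1x_2|$ and $-\partial_2^2+|x_1x_2|\ge c|x_1|^{2/3}$.
By symmetry, $H\ge c(-\Delta+|x|^{2/3})$.
So $H$ has compact resolvent and a ground state $\psi>0$, say with energy $E_0$.
Since $C_c^\infty(\RR^3)$ is a core for $H$, the bounded function $u(g)=\langle\pi(g)\psi,\psi\rangle$ solves $Lu=E_0u$ in the sense of distributions, hence classically.
For $Y=ix_1x_2$,
\[
u(\exp tY)=\int e^{itx_1x_2}\psi^2\drm x .
\]
If this characteristic function were analytic at $t=0$, then $\int e^{\tau|x_1x_2|}\psi^2\drm x$ would be finite for some $\tau>0$.

Harnack's inequality holds for $\psi$ with a fixed constant on balls of radius $r\le1$, as long as $V\le Cr^{-2}$ on the doubled ball.
For large $R$, join $0$ to $(R,0,0)$ by a chain of balls of radius $R^{-1/3}$.
Continue to $(R,R^{5/9},0)$ with balls of radius $R^{-7/9}$.
Both chains satisfy the condition on $V$, and both have $O(R^{4/3})$ members.
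So $\psi\ge e^{-CR^{4/3}}$ on the last ball, where $x_1x_2\ge R^{14/9}/2$.
As $14/9>4/3$, the integral above diverges for every $\tau>0$.
\end{proof}

\subsection{Layerwise Bernstein inequalities}

Let $\fa\subset\fg$ be an abelian ideal.
For a bounded continuous function $u$ on $G$, let $\Sp_\fa(u)\subset\fa^*$ be the closure of the union, over $g\in G$, of the supports of the Fourier transforms of $Z\mapsto u(\exp(Z)g)$.
Here $Z\mapsto e^{i\xi(Z)}$ has frequency $\xi$.
For a Schwartz function $\varphi$ on $\fa$, put
\[
(\varphi*u)(g)=\int_\fa\varphi(Z)\,u(\exp(-Z)g)\drm Z .
\]
This multiplies the Fourier transforms by $\hat\varphi$.
So $\Sp_\fa(\varphi*u)\subset\supp\hat\varphi\cap\Sp_\fa(u)$, and $\varphi*u\ne0$ if $\hat\varphi$ is non-zero at some point of $\Sp_\fa(u)$.
Left translations commute with $L$.
Therefore $\|\varphi*u\|_\Lambda\le\|\varphi\|_{L^1}\|u\|_\Lambda$ and $\Sp_\fa(Lu)\subset\Sp_\fa(u)$ for $u\in\cB_\Lambda$.
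If $\fa=\{0\}$, then $\varphi*u$ is just a multiple of $u$.

For the rest of this section, $G$ is admissible, $2\le j\le s$, and
\[
\fn=\fg^{j+1},\qquad \fa=\RR Y\oplus\fn,\qquad A=\exp\fa,
\]
where $Y\in\fg_j$ is a unit vector.
By admissibility, both $\fn$ and $\fa$ are abelian ideals.
Our goal is:

\begin{theorem}\label{thm:layerwise}
Let $0\ne u\in\cB_\Lambda$.
There is a Schwartz function $\varphi$ on $\fn$ such that $\tilde u=\varphi*u$ is non-zero and has the following property.
For every unit vector $Y\in\fg_j$ and every $g\in G$ there is $C$ with
\[
\sup_{t\in\RR}\Bigl|\frac{\mathrm d^k}{\mathrm dt^k}\,\tilde u(\exp(tY)g)\Bigr|\le C^{k+1}k!
\quad\text{for all } k\ge0 .
\]
\end{theorem}

Complete $Y$ to a basis of $\fa$ by adding orthonormal bases of the layers in $\fn$, and write $\deg Z=k$ if $Z\in\fg_k$.
For $\xi\in\fa^*$, set
\[
\xi_g=\xi\circ\Ad g,\qquad [\xi]=\max_Z|\xi(Z)|^{1/\deg Z},
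\]
where $Z$ runs through this basis.
As $A$ is abelian, $\xi_g$ depends only on the coset $Ag$.
One should think of $\xi_g$ as a magnetic field and its derivatives at the point $g$.
The first lemma says that functions of bounded energy decay where this field is large.
It is a pointwise relative of the estimates of Agmon \cite{Agmon} and of Helffer and Mohamed \cite{HM}.

\begin{lemma}\label{lem:decay}
There are $c>0$ and $\mu_0\ge1$, depending only on $G$, $L$ and $\Lambda$, with the following property.
Let $w\in\cB_\Lambda$, and let $\Sp_\fa(w)$ lie in the closed ball of radius $\delta$ around $\xi$.
Let $\mu\ge\mu_0$ and $R>R_0>0$, and assume that
\[
[\xi_g]\ge2\mu\quad\text{and}\quad\delta\,\|\Ad g\|\le1\qquad\text{for all } g\in B(e,R).
\]
Then $|w|\le e^{-c\mu(R-R_0)}\|w\|_\Lambda$ on $A\,B(e,R_0)$.
\end{lemma}

\begin{proof}
Define
\[
N(R')=\sup_{k\ge0}\Lambda^{-k}\sup_{A\,B(e,R')}|L^kw| .
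\]
Let $R'\le R$ and $g\in A\,B(e,R')$.
Choose a basis vector $Z$, of degree $p$ say, with $|\xi_g(Z)|\ge(2\mu)^p\ge\mu^p+1$.
The function
\[
v(t)=w(g\exp tZ)=w\bigl(\exp(t\Ad(g)Z)\,g\bigr)
\]
has its frequencies within distance $1$ of $\xi_g(Z)$, and thus outside $(-\mu^p,\mu^p)$.
Bohr's inequality for functions with a spectral gap gives $\|v\|_\infty\le C\mu^{-p}\|v'\|_\infty$.
Now $v'(t)=(Zw)(g\exp tZ)$, and all points $g\exp tZ$ lie in $Ag$.
By (F2), for every $r>0$,
\[
|w(g)|\le C_0(\mu r)^{-p}\max_{0\le k\le k_0}r^{2k}\sup_{A\,B(e,R'+r)}|L^kw| .
\]
Put $\kappa=\max(1,eC_0)$, $\mu_0=\kappa\sqrt\Lambda$ and $r=\kappa/\mu$.
Then $C_0(\mu r)^{-p}\le e^{-1}$ and $r^2\Lambda\le1$.
The same estimate holds with any $L^iw$ in place of $w$, so
\[
N(R')\le e^{-1}N(R'+r)\quad\text{for all } 0<R'\le R .
\]
Starting from $R_0$, we can apply this at least $(R-R_0)/r$ times.
Since $N\le\|w\|_\Lambda$, the claim holds with $c=1/\kappa$.
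\end{proof}

The second lemma shows that a high frequency in the direction $Y$ keeps the field large on a large ball.
This requires the frequency along $\fn$ to be suitably localized.
We select it by means of the ranks of a flag of linear maps, in the spirit of Pukanszky's stratification of unipotent orbits \cite{Pukanszky}.

\begin{lemma}\label{lem:geometry}
Let $\Sigma\subset\fn^*$ be closed and non-empty.
There is a bounded open set $U\subset\fn^*$ which meets $\Sigma$ and has the following property.
For every unit vector $Y\in\fg_j$ and every $\mu_0\ge1$ there are $c,m_0>0$ such that, whenever
\[
\xi\in\fa^*,\qquad \xi|_\fn\in\Sigma\cap U,\qquad m:=|\xi(Y)|\ge m_0,
\]
one can find $\mu\ge\mu_0$ and $R\in[c\sqrt m,m]$ with $\mu R\ge cm$ and $[\xi_g]\ge2\mu$ for all $g\in B(e,R)$.
\end{lemma}

\begin{proof}
Write $\eta=\xi|_\fn$.
By admissibility, one of the following two cases occurs.

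\emph{Case 1: $s=4$ and $j=2$.}
Let $U$ be any bounded open set which meets $\Sigma$.
By (F1), the vector $\Ad(g)Y-Y\in\fg_3\oplus\fg_4$ has norm at most $C(1+d(g))^2$.
Hence $|\xi_g(Y)|\ge m/2$ for $d(g)<c\sqrt m$, if $c$ is small and $m$ is large.
Take $R=c\sqrt m$ and $\mu=\sqrt{m/8}$, and decrease $c$.

\emph{Case 2: $[\fg^2,\fg^j]=\{0\}$.}
The operators $\ad x$ with $x\in\fg_1$ now commute on $\fa$, and $\Ad g=e^{\ad x}$ on $\fa$, where $x$ is the $\fg_1$-component of $\log g$.
If $j=s$, then $\xi_g=\xi$ and the claim is trivial, so let $j<s$.
For $j+1\le k\le s$ and $\eta\in\fn^*$, consider the linear map
\[
T_k(\eta)\colon\fg_1\to(\fg^k)^*,\qquad x\mapsto\eta\circ\ad x|_{\fg^k},
\]
and its kernel $V_k(\eta)$.
Note that $V_s(\eta)=\fg_1$.
Choose $\eta_0\in\Sigma$ at which the sum of the ranks of the $T_k$ is maximal over $\Sigma$.
Ranks are lower semicontinuous.
So if $U$ is a small ball around $\eta_0$, each rank is constant on the compact set $\Sigma\cap\overline U$.
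The non-zero singular values are then bounded below on this set, which means that
\begin{equation}\label{eq:singular}
\dist(x,V_k(\eta))\le C\,|T_k(\eta)x|\quad\text{for all } x\in\fg_1,\ \eta\in\Sigma\cap U .
\end{equation}

Suppose that $[\xi_g]<2\mu_0$, so that $|\xi\circ e^{\ad x}|\le C$.
Here and below, $C$ is independent of $\xi$ and $g$.
We claim that
\begin{equation}\label{eq:close}
\dist(x,V_k(\eta))\le C\quad\text{for } k=s,s-1,\dots,j+1 .
\end{equation}
This is trivial for $k=s$.
Assume it for $k+1$, and write $x=v+w$ with $v\in V_{k+1}(\eta)$ and $|w|\le C$.
Then $\xi\circ e^{\ad v}=\xi\circ e^{\ad x}\circ e^{-\ad w}$ is bounded.
Since $\ad v$ maps $\fg^k$ into $\fg^{k+1}$, where $\eta\circ\ad v$ vanishes, we have
\[
\eta\circ e^{\ad v}=\eta+T_k(\eta)v\quad\text{on }\fg^k .
\]
Thus $|T_k(\eta)v|\le C$, and \eqref{eq:singular} gives \eqref{eq:close} for $k$.

Finally, write $x=v+w$ with $v\in V_{j+1}(\eta)$ and $|w|\le C$.
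As before, $\xi\circ e^{\ad v}$ is bounded, and
\[
\xi(e^{\ad v}Y)=\xi(Y)+\eta([v,Y]).
\]
It follows that $m\le C(1+|v|)\le C'(1+d(g))$, where we may assume $C'\ge1$.
For $m\ge2C'$, this excludes $d(g)<m/(2C')$.
So we can take $\mu=\mu_0$ and $R=m/(2C')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layerwise}]
Apply Lemma~\ref{lem:geometry} to $\Sigma=\Sp_\fn(u)$, which is non-empty since $u\ne0$.
Choose $\hat\varphi\in C_c^\infty(U)$ which is non-zero at some point of $\Sigma$.
Then $\tilde u\ne0$ and $\Sp_\fn(\tilde u)\subset\Sigma\cap U$.
Fix $Y$ and $g$.
Every $\xi\in\Sp_\fa(\tilde u)$ satisfies $\xi|_\fn\in\Sp_\fn(\tilde u)$.

Pick $\theta\in C_c^\infty((-1,1))$ with $\sum_{m\in\ZZ}\theta(\cdot-m)=1$.
Let $u_m$ arise from $\tilde u$ by left convolution along $\exp(\RR Y)$ with Fourier multiplier $\theta(\cdot-m)$.
The norms $\|u_m\|_\Lambda$ are bounded uniformly in $m$, and
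\[
\Sp_\fa(u_m)\subset\Sigma_m:=\{\xi\in\fa^*\colon\xi|_\fn\in\Sigma\cap U,\ |\xi(Y)-m|\le1\}.
\]
Let $|m|$ be large.
Take a partition of unity on $\fa^*$ which consists of translates of one fixed bump function, dilated to the scale $|m|^{-s}$.
The corresponding convolution kernels all have the same $L^1$-norm, which does not depend on $m$.
This writes $u_m$ as a sum of $O(|m|^{s\dim\fa})$ functions $w$.
Each of them has $\|w\|_\Lambda\le C$, and its spectrum lies within distance $\delta=C|m|^{-s}$ of some point $\xi\in\Sigma_m$.

Take $\mu_0$ from Lemma~\ref{lem:decay}, and let Lemma~\ref{lem:geometry} supply $\mu$ and $R$ for this $\xi$.
Since $R\le|m|+1$, fact (F1) gives $\delta\|\Ad g'\|\le1$ for all $g'\in B(e,R)$.
Since $R\to\infty$ as $|m|\to\infty$, we may also assume $R\ge2R_0$, where $R_0=d(g)+1$.
Lemma~\ref{lem:decay} now shows that $|w|\le Ce^{-c|m|}$ on $Ag$.
After summing over the pieces $w$ and adjusting the constants, we find that
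\[
v_m(t):=u_m(\exp(tY)g)\quad\text{satisfies}\quad\|v_m\|_\infty\le Ce^{-c|m|}\quad\text{for all } m\in\ZZ .
\]
The frequencies of $v_m$ lie in $[m-1,m+1]$, and $\sum_mv_m(t)=\tilde u(\exp(tY)g)$.
By the classical Bernstein inequality, the $k$-th derivative of this sum is bounded by
\[
C\sum_{m\in\ZZ}(|m|+1)^ke^{-c|m|}\le C^{k+1}k! .\qedhere
\]
\end{proof}

\section{Spectral inequality for the sub-Laplacian}\label{sec:proofs}

By dilation, it suffices to prove the spectral inequalities for $\ell=1$, with $\ell^2E$ in place of $E$.
Throughout, $b=|B(e,1)|$.

\subsection{Proof of Theorem~\ref{thm:step2}}

We follow Kovrijkine's scheme.
His one-dimensional estimate \cite[Lemma~1]{Kovrijkine}, in the form proved in the appendix of \cite{PT}, reads as follows.
If $\phi$ is holomorphic on $\{|t|<5\}$ with $|\phi|\le M$ and $|\phi(0)|\ge1$, and if $J\subset[0,1]$ has positive measure, then
\begin{equation}\label{eq:Kovrijkine}
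\sup_{[0,1]}|\phi|\le(12/|J|)^{2\log_2M}\sup_J|\phi| .
\end{equation}

Choose a basis $Z_1,\dots,Z_q$ of $\fg_2$ among the $Z_{ij}$, and write $Z_\beta$ for words in this basis.
Use the basis $(X_i,Z_k)$ to identify $\fg$ with $\RR^{n+q}$.
Fix $r$ such that $\log B(e,1)$ lies in the Euclidean ball $D$ of radius $r$.
For $f\in\PW_E$, define
\[
\mathcal M(g)=\sum_{\alpha,\beta}\frac{(5r)^{|\alpha|+|\beta|}}{|\alpha|!\,|\beta|!}\,|X_\alpha Z_\beta f(g)| .
\]
Theorem~\ref{thm:Bernstein2} and the bound $\sum_a(t\sqrt a)^a/a!\le\sqrt2\exp(et^2)$ give
\[
\|\mathcal M\|\le\sum_{a\ge0}\frac{(5rn)^a(2naE)^{a/2}}{a!}\sum_{k\ge0}\frac{(5rqE)^k}{k!}\,\|f\|\le\frac M2\,\|f\|,
\qquad M:=2e^{C(1+E)} .
\]
Since $\fg_2$ is central, the series $F_g(W)=\sum_m(W^mf)(g)/m!$ is dominated by $\mathcal M(g)$ for all complex $W$ whose coordinates have modulus at most $5r$.
For real $W\in D$ it converges in $L^2(G)$ to $f(\cdot\exp W)$, by Taylor's formula.
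By continuity in $W$, almost every $g$ therefore satisfies $F_g(W)=f(g\exp W)$ for all $W\in D$.

Call such a point $g$ \emph{good} if $\mathcal M(g)\le M|f(g)|$ and $f(g)\ne0$.
The remaining points carry at most $M^{-2}\|\mathcal M\|^2\le\|f\|^2/4$ of the mass of $|f|^2$.
Let $g$ be good, and put $I(g)=\int_{S\cap B(g,1)}|f|^2$.
By thickness and Chebyshev's inequality, the set
\[
T=\{W\in D\colon|F_g(W)|^2\le2I(g)/(\rho b)\}
\]
has measure at least $\rho b/2$.
Polar coordinates provide $W_0\in\partial D$ such that $J=\{t\in[0,1]\colon tW_0\in T\}$ has measure at least $c\rho$.
Applying \eqref{eq:Kovrijkine} to $\phi(t)=F_g(tW_0)/f(g)$, we obtain
\[
|f(g)|^2\le\Bigl(\frac{12}{c\rho}\Bigr)^{4\log_2M}\frac{2I(g)}{\rho b} .
\]
Integrate over the good points, and use $\int_GI(g)\drm g=b\|f\|_{L^2(S)}^2$ and $\log_2M\le C(1+E)$.\qed

\begin{remark}\label{rem:optimal}
On the Heisenberg group, let $X_1=\partial_1-\frac{x_2}2\partial_z$ and $X_2=\partial_2+\frac{x_1}2\partial_z$.
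The function
\[
f(x,z)=\int_{E/2}^Ee^{i\lambda z-\lambda|x|^2/4}\drm\lambda
\]
is a superposition of Landau ground states of energy $\lambda$, so $f\in\PW_E$.
For a small absolute constant $a>0$, the set $S=\{|x|\ge a\ell\}$ is $(\ell,1/2)$-thick.
Plancherel's theorem in $z$ gives $\|f\|_{L^2(S)}^2\le e^{-a^2\ell^2E/4}\|f\|^2$.
Hence the exponent in Theorem~\ref{thm:step2} cannot be lowered.
The same Gaussians are used in \cite{PT} to show optimality in the field strength.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:uniqueness}}

For a normal subgroup $H$, put
\[
\mathcal Z(u,H)=\{g\in G\colon u=0\text{ on }Hg\}.
\]
For $2\le j\le s+1$, consider the statement
\begin{equation}\tag{$P_j$}
\text{there is } 0\ne u\in\cB_\Lambda\text{ with }|\mathcal Z(u,G^j)|>0 .
\end{equation}
A counterexample to the theorem would prove $(P_{s+1})$.
We show that $(P_{j+1})$ implies $(P_j)$ for $2\le j\le s$, and that $(P_2)$ is false.

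\emph{Step 1: descending one layer.}
Let $u$ be as in $(P_{j+1})$, and let $\tilde u=\varphi*u$ be given by Theorem~\ref{thm:layerwise}.
The convolution runs over $G^{j+1}$, so $\mathcal Z(\tilde u,G^{j+1})\supset\mathcal Z(u,G^{j+1})$.
Let $Y_1,\dots,Y_p$ be an orthonormal basis of $\fg_j$.
The groups
\[
H_i=\exp\bigl(\RR Y_1+\dots+\RR Y_i+\fg^{j+1}\bigr),\qquad 0\le i\le p,
\]
are normal, and $H_i=\exp(\RR Y_i)H_{i-1}$.

Suppose that $\mathcal Z(\tilde u,H_{i-1})$ has positive measure.
By Fubini's theorem, the set
\[
J_g=\{t\in[0,1]\colon\exp(tY_i)g\in\mathcal Z(\tilde u,H_{i-1})\}
\]
has positive length for a set of $g$ of positive measure.
Fix such a $g$ and any $h\in H_{i-1}$.
By normality, $\exp(tY_i)hg\in H_{i-1}\exp(tY_i)g$, so $t\mapsto\tilde u(\exp(tY_i)hg)$ vanishes on $J_g$.
This function is real analytic by Theorem~\ref{thm:layerwise}, and therefore vanishes identically.
Thus $g\in\mathcal Z(\tilde u,H_i)$.
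After $p$ steps we arrive at $(P_j)$.

\emph{Step 2: the first layer.}
Let $u$ be as in $(P_2)$.
Identify $G^2$ with $\fg^2$.
By admissibility, this group has step at most two, so that $hk^{-1}=h-k-\frac12[h,k]$.
Let $\varphi(h)=\exp(-h\cdot h/\tau^2)$, and put
\[
\tilde u(g)=\int_{G^2}\varphi(h)\,u(h^{-1}g)\drm h .
\]
Then $\tilde u$ vanishes on $\mathcal Z(u,G^2)$, and $\tilde u\ne0$ if $\tau$ is small.
We reach a contradiction by showing that $\tilde u$ is real analytic.

The series
\begin{equation}\label{eq:extension}
\Phi(t,g)=\sum_{k\ge0}\frac{t^{2k}}{(2k)!}\,L^ku(g)
\end{equation}
solves $(\partial_t^2+\sum_iX_i^2)\Phi=0$.
By (F2), it converges together with all $t$-derivatives and left-invariant derivatives, uniformly in $g$ and locally uniformly in $t$.
Use the coordinates $g=h\exp x$ with $h\in G^2$ and $x\in\fg_1$.
In these coordinates, $X_i=\partial_{x_i}+\sum_kp_{ik}(x,h)\partial_{h_k}$ with real polynomials $p_{ik}$.
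The function
\[
\tilde\Phi(t,x,h)=\int_{G^2}\varphi(hk^{-1})\,\Phi(t,k\exp x)\drm k
\]
solves the same equation as $\Phi$, and it equals $\tilde u(h\exp x)$ at $t=0$.

Now let $h=h'+ih''$ be complex, with $h'$ in a bounded set.
The real part of $hk^{-1}$ has norm at least $c|k|-C$, and its imaginary part has norm at most $C|h''|(1+|k|)$.
For small $h''$, the integral therefore defines a smooth function which is holomorphic in $h$.
Let $P$ be the operator $\partial_t^2+\sum_iX_i^2$, with complex $h$ inserted in the $p_{ik}$ and with $\partial_{h_k}$ read as $\partial_{h_k'}$.
Then $P\tilde\Phi$ is holomorphic in $h$ and vanishes for real $h$, so $P\tilde\Phi=0$.
Holomorphic functions are harmonic, and we conclude that
\[
(P+\Delta_{h'}+\Delta_{h''})\,\tilde\Phi=0 .
\]
This operator has analytic coefficients.
At $h''=0$ it is a sum of squares of real vector fields which span the tangent space, so it is elliptic there.
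By analytic elliptic regularity \cite[Theorem~8.6.1]{HormanderI}, $\tilde\Phi$ is real analytic near $h''=0$.
Hence $\tilde u$ is real analytic.\qed

\subsection{Good and bad balls}

To pass from uniqueness to an inequality, we use Beurling's method of weak limits \cite{Beurling}.
The limit has to be bounded and non-zero, which the following selection of a ball ensures.

\begin{lemma}\label{lem:good}
For every $\varepsilon\in(0,1]$ there is $C_\varepsilon$ with the following property.
If $S\subset G$ is measurable and $f\in\PW_E$ has norm one, then there are $\gamma\in G$ and $a>0$ such that $u=f(\gamma\,\cdot)/a$ satisfies
\[
\sup_{B(e,1)}|u|=1,\qquad|u(g)|\le(1+\varepsilon+\varepsilon d(g))^Q,\qquad
\int_{\gamma^{-1}S\cap B(e,1)}|u|^2\le C_\varepsilon\|f\|_{L^2(S)}^2+\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset G$ be a maximal $1$-separated set.
The balls $B(\gamma,1)$ with $\gamma\in\Gamma$ cover $G$ with bounded overlap.
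Put
\[
a_\gamma=\sup_{B(\gamma,1)}|f|,\qquad\omega(\gamma,\gamma')=(1+\varepsilon d(\gamma,\gamma'))^Q .
\]
By (F1), $\sum_{\gamma}\omega(\gamma,\gamma')^{-2}\le C_\varepsilon$ for all $\gamma'$.
Call $\gamma$ \emph{good} if $a_{\gamma'}\le\omega(\gamma,\gamma')a_\gamma$ for all $\gamma'\in\Gamma$, and \emph{bad} otherwise.
Good points have $a_\gamma>0$.

Since $f$ is bounded, for each $\gamma$ there is a point $\gamma^*$ which maximizes $a_{\gamma'}/\omega(\gamma,\gamma')$ over $\gamma'\in\Gamma$.
Then $a_\gamma\le a_{\gamma^*}/\omega(\gamma,\gamma^*)$.
Moreover, $\gamma^*$ is good, because $\omega(\gamma,\gamma')\le\omega(\gamma,\gamma^*)\,\omega(\gamma^*,\gamma')$.
Therefore
\[
1=\|f\|^2\le b\sum_\gamma a_\gamma^2\le bC_\varepsilon\sum_{\gamma\text{ good}}a_\gamma^2 .
\]
On the other hand, $\sum_\gamma\|f\|_{L^2(S\cap B(\gamma,1))}^2\le C\|f\|_{L^2(S)}^2$.
So the infimum of $a_\gamma^{-2}\|f\|_{L^2(S\cap B(\gamma,1))}^2$ over all good $\gamma$ is at most $CbC_\varepsilon\|f\|_{L^2(S)}^2$.
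Choose a good $\gamma$ which attains this infimum up to $\varepsilon$, and put $a=a_\gamma$.
The pointwise bound holds because $\gamma g$ lies in some ball $B(\gamma',1)$ with $d(\gamma,\gamma')\le d(g)+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that no constant works for all $(1,\rho)$-thick sets.
Then there are such sets $S_\nu$ and functions $f_\nu\in\PW_E$ of norm one with $\|f_\nu\|_{L^2(S_\nu)}\to0$.
Let $\varepsilon_\nu\to0$ so slowly that $C_{\varepsilon_\nu}\|f_\nu\|_{L^2(S_\nu)}^2\to0$.
Lemma~\ref{lem:good} gives functions $u_\nu\in\PW_E$ and sets $T_\nu\subset B(e,1)$ with $|T_\nu|\ge\rho b$ and $\int_{T_\nu}|u_\nu|^2\to0$.

By (F3), $Du_\nu=u_\nu*DK$ for every left-invariant $D$.
As $|u_\nu(g)|\le(2+d(g))^Q$, all derivatives of $u_\nu$ are locally bounded, uniformly in $\nu$.
So a subsequence converges in $C^\infty_{\mathrm{loc}}(G)$ to a function $u$ with $|u|\le1$ and $\sup_{B(e,1)}|u|=1$.
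Next, $L^ku_\nu$ is the convolution of $u_\nu$ with $k$ copies of $LK$.
This identity passes to the limit by dominated convergence.
Hence $u\in\cB_\Lambda$ with $\Lambda=\max(1,\|LK\|_{L^1})$.

By uniform convergence on $B(e,1)$, we have $\int_{T_\nu}|u|^2\to0$.
Chebyshev's inequality then shows that $\{|u|\le\tau\}\cap B(e,1)$ has measure at least $\rho b$ for every $\tau>0$.
So $u$ vanishes on a set of positive measure, which contradicts Theorem~\ref{thm:uniqueness}.
This proves that thickness is sufficient, with a constant depending only on the stated parameters.
Necessity is the content of the next lemma.\qed

\begin{lemma}\label{lem:necessary}
On any Carnot group, \eqref{eq:spectral} for some $E>0$ implies that $S$ is thick.
\end{lemma}

\begin{proof}
Fix $f\in\PW_E$ of norm one, and choose $\ell$ such that $|f|^2$ has mass at most $1/(2C)$ outside $B(e,\ell)$.
Applied to $f(g^{-1}\cdot)\in\PW_E$, inequality \eqref{eq:spectral} gives $1/(2C)\le\|f\|_\infty^2\,|S\cap B(g,\ell)|$ for every $g$.
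\end{proof}

\begin{remark}
Admissibility was used only through Theorem~\ref{thm:uniqueness}.
If $S$ contains a ball of some fixed radius inside every ball of radius $\ell$, then the limit $u$ vanishes on an open set, and so does the extension \eqref{eq:extension}.
Bony's theorem \cite{Bony} states that solutions of analytic H\"ormander sums of squares have the unique continuation property from open sets.
So for such $S$, inequality \eqref{eq:spectral} holds on every Carnot group.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Control of hypoelliptic heat equations}

For $\alpha>0$, consider
\begin{equation}\label{eq:heat}
\partial_tu+L^\alpha u=\mathbf 1_Sh,\qquad u(0)=u_0\in L^2(G).
\end{equation}
The case $\alpha=1$ is the heat equation.
On the Heisenberg group, it need not be null-controllable in small time \cite{BC}.
We call it \emph{rapidly stabilizable} if for every $\omega>0$ there is a bounded operator $F$ such that the feedback $h=Fu$ leads to $\|u(t)\|\le C_\omega e^{-\omega t}\|u_0\|$.

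\begin{theorem}
On an admissible group, the heat equation is rapidly stabilizable from $S$ if and only if $S$ is thick.
\end{theorem}

\begin{proof}
The passage from a spectral inequality to a feedback is standard, compare \cite{HWW}.
Let $S$ be thick and $E=\omega+1$.
Let $\Pi$ be the orthogonal projection onto $\PW_E$, and put $F=-CE\,\Pi$ with $C$ from \eqref{eq:spectral}.
Then $\Pi u$ evolves under $L+CE\,\Pi\mathbf 1_S\Pi$, which is at least $E$ on $\PW_E$.
So $\|\Pi u(t)\|\le e^{-Et}\|u_0\|$.
Duhamel's formula now gives $\|(1-\Pi)u(t)\|\le(1+CEt)e^{-Et}\|u_0\|$.

Conversely, if $-L+\mathbf 1_SF$ generates an exponentially stable semigroup, then its adjoint has a bounded inverse.
Thus $\|f\|\le C(\|Lf\|+\|f\|_{L^2(S)})$ for all $f$ in the domain of $L$.
This implies \eqref{eq:spectral} for small $E$, and Lemma~\ref{lem:necessary} applies.
\end{proof}

By duality, \eqref{eq:heat} is null-controllable in time $T$ if and only if
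\begin{equation}\label{eq:observability}
\|e^{-TL^\alpha}f\|^2\le C_T\int_0^T\|e^{-tL^\alpha}f\|_{L^2(S)}^2\drm t\quad\text{for all } f\in L^2(G).
\end{equation}

\begin{theorem}
Let $G$ have step two, and let $\alpha>1$ and $T>0$.
Then \eqref{eq:heat} is null-controllable in time $T$ if and only if $S$ is thick.
In this case, $C_T\le C\exp(CT^{-1/(\alpha-1)})$ for $T\le1$.
\end{theorem}

\begin{proof}
We use the Lebeau--Robbiano method in the form given by Miller \cite{Miller}.
If a non-negative self-adjoint operator satisfies a spectral inequality with constant $Ce^{C\lambda^\gamma}$ at every energy $\lamb, where $0<\gamma<1$, then its semigroup is observable in every time, with constant $C\exp(CT^{-\gamma/(1-\gamma)})$ for $T\le1$.
By Theorem~\ref{thm:step2}, this applies to $L^\alpha$ with $\gamma=1/\alpha$.

For the converse, fix $0\ne f\in\PW_1$.
The family $\{e^{-tL^\alpha}f\colon0\le t\le T\}$ is compact in $L^2(G)$ and bounded in $L^\infty(G)$.
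Inserting the left translates of $f$ into \eqref{eq:observability}, we conclude as in Lemma~\ref{lem:necessary}.
\end{proof}

The condition $\alpha>1$ is sharp.
For the function and the set in Remark~\ref{rem:optimal}, inequality \eqref{eq:observability} would give $e^{-2TE^\alpha}\le C_TTe^{-a^2\ell^2E/4}$ for all $E$.
This fails for every $T$ if $\alpha<1$, and for small $T$ if $\alpha=1$.

\subsection{Nodal sets on nilmanifolds}

If $\Gamma$ is a discrete cocompact subgroup of $G$, then $L$ descends to an operator with discrete spectrum on $\Gamma\backslash G$.
A finite linear combination of its eigenfunctions lifts to an element of some $\cB_\Lambda$.
Theorem~\ref{thm:uniqueness} therefore gives the following, without any analyticity of the eigenfunctions.

\begin{corollary}
Let $G$ be admissible.
The zero set of a non-trivial finite linear combination of eigenfunctions of $L$ on $\Gamma\backslash G$ has measure zero.
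\end{corollary}

\end{document}
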